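\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\T}{{\bf T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ra}{\rightarrow}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ad}{{\rm ad}^0}
\newcommand{\Spec}{{\rm Spec}\,}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}%
  \fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
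\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Visibility and a principal ideal theorem\\ for the Shafarevich-Tate group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an optimal elliptic curve over~$\Q$ of conductor~$N$. For every
multiple $M$ of~$N$, the modular parametrization gives a natural map from $E$
to the Jacobian $J(M)$ of the modular curve of full level~$M$. Let $p$ be an
odd prime. Under some hypotheses on~$E[p]$, we show that if $E$ has analytic
rank one, then this map kills the whole $p$-primary part of the
Shafarevich-Tate group of~$E$ for suitable~$M$. If $E$ has analytic rank zero,
then at most a cyclic quotient survives. At ordinary primes with surjective
mod~$p$ representation we prove the corresponding statements in every odd,
respectively even, analytic rank, without assuming that the Shafarevich-Tate
group is finite.
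\end{abstract}

\section{Introduction and results}

An element of the Shafarevich-Tate group $\Sha(E)$ of an elliptic curve
$E$ over~$\Q$ is visible, in the sense of Mazur, in an abelian variety $J$
containing~$E$ if it dies in $H^1(\Q,J)$. It is then accounted for by a
rational point on~$J/E$. The main question of the theory is how much of
$\Sha(E)$ can be seen in Jacobians of modular curves. At the level of the
conductor of~$E$, some elements are visible and some are not
(see \cite{CM}, \cite{AS}). In analytic rank one, Agashe~\cite{Ag} showed,
under suitable hypotheses, that a congruence with a curve of higher rank
contributes both to the Shafarevich-Tate group and to its Birch and
Swinnerton-Dyer conjectural order. Results of this kind start from a congruent
curve that happens to have many points. In this article we start from an
arbitrary element of $\Sha(E)$, and show that in many cases it dies when it is
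simply pulled back to a modular curve of higher level. This is an analogue of
the principal ideal theorem, with the field of modular functions in the role of
the Hilbert class field.

To state the results, let $E$ be an optimal elliptic curve over~$\Q$, with
conductor~$N$, newform $f=\sum a_mq^m$ and root number~$w$. Let $X(M)$ be the
smooth projective curve over~$\Q$ whose function field $\mathcal F_M$ consists
of the modular functions of level~$M$ with Fourier coefficients
in~$\Q(\mu_M)$, and let $J(M)={\rm Pic}^0(X(M)/\Q)$. For $N\mid M$, pullback of
divisors gives a map $j:E\ra J_0(N)\ra J(M)$. We say that $c\in\Sha(E)$
{\em capitulates} if $j_*c=0$ in $\varinjlim_M H^1(\Q,J(M))$. The usual
expectation about visibility at higher level allows the map to depend on the
class; for elliptic curves it reads as follows~\cite{JS}.

\begin{conj}[Jetchev and Stein]\label{conj:js}
For every $c\in\Sha(E)$ there are an integer $M$ and a homomorphism
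$\iota:E\ra J_0(NM)$, of finite degree prime to the order of~$c$, such that
$\iota_*c=0$.
\end{conj}

Such a map $\iota$ is a rational combination of degeneracy maps. Our first
observation is that a class killed by certain special combinations is already
killed by~$j$. The group $\GL_2({\bf A}_f)$ acts on the tower of the $X(M)$,
hence on $\varinjlim H^1(\Q,J(M))$ and on $\varinjlim\Hom(E,J(M))$. The latter
group is torsion-free, and $j$ is a new vector in the automorphic
representation that it spans. For a prime~$\ell$, let
$n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in\GL_2(\Q_\ell)$
and
$$P_\ell=\ell-\sum_{b=0}^{\ell-1}n(b/\ell).$$
On Fourier expansions, $P_\ell/\ell$ deletes the terms of index divisible
by~$\ell$, so $P_\ell\, j$ is a combination of degeneracy maps
to~$J_0(N\ell^2)$. Fix an odd prime~$p$. We call a prime $q$ {\em auxiliary} if
$q\nmid N$, $q\equiv1\bmod p$ and $a_q^2\not\equiv4\bmod p$.

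\begin{lem}\label{lem:natural}
Let $\Omega$ be a finite set of primes different from~$p$, each of which is
auxiliary or divides~$N$. Suppose that $p\nmid\ell+1$ for every $\ell\in\Omega$
with $\ell\,\|\,N$. If $c\in\Sha(E)[p^\infty]$ and
$\big(\prod_{\ell\in\Omega}P_\ell\big)j_*c=0$, then $c$ capitulates.
\end{lem}

\begin{proof}
Fix $\ell\in\Omega$ and let $x=\big(\prod_{\ell'\neq\ell}P_{\ell'}\big)j_*c$. By
induction it suffices to show that $x=0$. Every element of
$\Z[\GL_2(\Q_\ell)]$ that kills $j$ kills~$x$. Since $P_\ell x=0$ and $x$ has
$p$-power order, $x$ is fixed by~$n(1/\ell)$.

Suppose $\ell$ is auxiliary. The group $\SL_2(\Z_\ell)$ and the element
$n(1/\ell)$ generate $\SL_2(\Q_\ell)$, so $x$ is fixed by all matrices whose
determinant has even valuation. Hence $a_\ell^2x=T_\ell^2x=(\ell+1)^2x$, and
$x=0$. If $\ell\,\|\,N$, then the Iwahori subgroup and $n(1/\ell)$ generate a
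maximal compact subgroup. The trace of $j$ from the former group to the latter
is zero because $f$ is new, so $(\ell+1)x=0$. If $\ell^2\mid N$, then
$P_\ell\,j=\ell j$, so $\ell x=0$.
\end{proof}

Our theorems use the following hypotheses.\\[2pt]
(a) $E[p]$ is absolutely irreducible as a representation of $G_{\Q(\mu_p)}$.\\
(b) $E(\Q_v)[p]=0$ for every prime $v$ dividing~$Np$.\\
(c) Either $E$ has analytic rank at most one, or else $p\geq5$ is a prime of
good ordinary reduction and $G_\Q\ra{\rm Aut}(E[p])$ is surjective.

\begin{thm}\label{thm:odd}
Assume (a), (b) and (c). If $p\nmid N$ and $w=-1$, then every element of
$\Sha(E)[p^\infty]$ capitulates.
\end{thm}

By raising the level at $p$ as well, we can treat even analytic rank, and also
primes of additive reduction. Let $\Sha_0\subseteq\Sha(E)[p^\infty]$ be the fine
Shafarevich-Tate group, that is, the image of those classes in
$\Sel_{p^\infty}(E)$ that restrict to zero in $H^1(\Q_p,E[p^\infty])$.

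\begin{thm}\label{thm:even}
Assume (a), (b), (c) and\\
(d) $p\geq5$; the semisimplification of $E[p]\otimes\overline\F_p$ restricted
to $G_{\Q_p}$ is not a twist of $1\oplus1$ or of $1\oplus\omega$, where $\omega$
is the mod~$p$ cyclotomic character; and $p\nmid\ell+1$ for all primes
$\ell\,\|\,N$.\\
If $w=-1$, then every element of $\Sha(E)[p^\infty]$ capitulates. If $w=+1$,
then every element of $\Sha_0$ capitulates.
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $E$ does not have complex multiplication. For all $p$ in a set of
primes of density one, the image of $\Sha(E)[p^\infty]$ in
$\varinjlim H^1(\Q,J(M))$ is zero if $w=-1$, and is isomorphic to a subgroup
of $\Q_p/\Z_p$ if $w=+1$. In the first case, every class in ${\rm Br}(E)$ that
is trivial at the origin and maps to $\Sha(E)[p^\infty]$ is split by some
$\mathcal F_M$.
\end{cor}

\begin{proof}
By \cite{Se1} and \cite{Se2}, for a set of primes $p\nmid 6N$ of density one the
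mod~$p$ representation is surjective and $a_p\not\equiv0,\pm1\bmod p$. All but
finitely many of these satisfy (a)--(d). The first assertion follows, since
$\Sha(E)[p^\infty]/\Sha_0$ is a subquotient of
$E(\Q_p)\otimes\Q_p/\Z_p\cong\Q_p/\Z_p$. If the image of a Brauer class in
$H^1(\Q,E)$ capitulates, then its pullback to some $X(M)$ comes from
${\rm Br}(\Q(\mu_M))$. This constant class is zero, as one sees by evaluating at
the cusp~$\infty$, which maps to the origin.
\end{proof}

These results leave several things open. They say nothing about $p=2$ or about
primes at which (a) or (b) fails, and they do not prove that $\Sha(E)$ is finite
in higher rank, since $M$ depends on the class. When $w=+1$ we do not know
whether the last cyclic quotient capitulates. Two of our inputs are cited from
preprints: Theorem~\ref{thm:even} uses Emerton's local-global compatibility
theorem~\cite{Em}, and the case of analytic rank greater than one uses a
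converse theorem of Sweeting~\cite{Sw}. Theorem~\ref{thm:odd} in analytic rank
one needs neither.

The idea of reaching Selmer classes through Heegner points on congruent forms is
due to Bertolini and Darmon~\cite{BD} and to W.~Zhang~\cite{Zh}. They raise the
level at primes with $a_\ell\equiv\pm(\ell+1)\bmod p$, which are exactly the
good primes at which the proof of Lemma~\ref{lem:natural} breaks down.
\c{C}iperiani and Wiles~\cite{CW} use Heegner points to split elements of
$\Sha(E)$ over solvable number fields. We use instead the auxiliary primes of
Taylor and Wiles~\cite{TW}, in Kisin's framed setting~\cite{Ki}. We choose them
so that, in the limit, the Selmer group of the universal deformation is the
kernel of a {\em generic} alternating matrix of odd size. The cokernel of such a
matrix is torsion-free, and this is the reason for capitulation.

That Selmer groups in families are governed by skew matrices goes back to Mazur
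and Rubin~\cite{MR} and Nekov\'a\v{r}~\cite{Ne}. The two local conditions at $p$
used below are those of the local sign decomposition of~\cite{BKNO}. Choosing
an auxiliary prime by evaluating a primitive of a cup product at its Frobenius
element is also a step in~\cite{OA}, where the deformation is by ring class
characters; see the exposition in~\cite{BT}.

We end this section by stating the genericity result. Let $\OO$ be the ring of
integers in the unramified quadratic extension $F$ of~$\Q_p$, let $k$ be its
residue field, and put $W=E[p]\otimes k$. Let $S$ be the set of primes
dividing~$Np$. Let $\Sigma\supseteq S$ be a finite set of primes such that
$H^0(\Q_v,W)=0$ for all $v\in\Sigma$; under~(b), we may add to $S$ any auxiliary
primes. Write $G_\Sigma$ for the Galois group of the maximal extension of~$\Q$
unramified outside $\Sigma\cup\{\infty\}$. A {\em lift} of $W$ is a deformation
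$L$ of the $G_\Sigma$-module $W$, with cyclotomic determinant, over a complete
noetherian local $\OO$-algebra $R$ with residue field~$k$.

By local duality and the Euler characteristic formula, the cohomology of $L$
over $\Q_v$ vanishes for $v\in\Sigma$, except that $H^1(\Q_p,L)$ is free of rank
two. The cup product on this module is symmetric and perfect, and its reduction
has the isotropic line $E(\Q_p)\otimes k$. By Hensel's lemma, $H^1(\Q_p,L)$ has
exactly two isotropic direct summands of rank one, which we call its two
{\em lines}. For a line $\LL$ and an $R$-module $D$ that is finitely generated or
discrete, or is a finite dimensional $F$-vector space, put
$$\Sel_\LL(D)=\ker\big(H^1(G_\Sigma,L\otimes D)\ra
H^1(\Q_p,L\otimes D)/(\LL\otimes D)\big).$$

\begin{prop}\label{prop:generic}
(i) Let $r=\dim\Sel_\LL(k)$. There is an alternating $r\times r$ matrix
$A_\LL$, with entries in the maximal ideal of~$R$, such that
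$\Sel_\LL(D)=\ker(A_\LL:D^r\ra D^r)$ functorially in~$D$.\\
(ii) Assume (a) and (b), and let $K$ be an imaginary quadratic field in which
the primes of $S$ split. There is an integer $s$ such that for every $n\geq1$
there is a set $Q$ of $s$ auxiliary primes, split in $K$ and congruent to $1$
modulo~$p^n$, with the following property. Let $R^\square$ be the universal ring
for lifts of the $G_{S\cup Q}$-module $W$ with a framing at each $v\in S$. Then
$R^\square$ is topologically generated by $s+|S|-2$ elements over the completed
tensor product of the local framed lifting rings at~$S$. For either line~$\LL$,
the generators may be chosen to include the entries of $A_\LL$ above the
diagonal.
\end{prop}

\section{Proofs}

We first prove Proposition~\ref{prop:generic}, and then Theorems~\ref{thm:odd}
and~\ref{thm:even} together.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
(i) We argue as in~\cite{MR}. The Selmer complex
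$$C={\rm Cone}\big(R\Gamma(G_\Sigma,L)\oplus\LL[-1]\ra R\Gamma(\Q_p,L)\big)[-1]$$
is perfect, and $H^1(C\otimes^{\bf L}D)=\Sel_\LL(D)$. The cup product is a
perfect skew-symmetric pairing $C\otimes^{\bf L}C\ra R[-3]$
\cite[\S6.3, \S6.6]{Ne}. So $C\otimes^{\bf L}k$ has cohomology only in degrees
$1$ and~$2$, of dimension~$r$, and $C$ is represented by a map
$\partial:C^1\ra C^2$ of free modules of rank~$r$ that vanishes modulo the
maximal ideal. As $p$ is odd, we may represent the pairing by a map of complexes
that is exactly skew-symmetric. The Leibniz rule then says that
$\langle x,\partial y\rangle=-\langle y,\partial x\rangle$ for $x,y\in C^1$. Take
for $A_\LL$ the matrix of this form.

(ii) Let $U={\rm Sym}^2W$, which is isomorphic to $\ad(1)$ and is the Cartier
dual of the trace zero adjoint $\ad$ of~$W$. Choose cocycles $\xi_i$ that give a
basis of $H^1(G_S,W)$. For $\lambda=(\lambda_{ij})_{i<j}$ with entries in~$k$, let
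$z_\lambda=\sum\lambda_{ij}\,\xi_i\cup\xi_j$, a $2$-cocycle with values in~$U$. Let
$Z$ be the space of pairs $(\lambda,\phi)$, where $\phi:G_S\ra U$ is continuous
and $d\phi=z_\lambda$, modulo the pairs $(0,du)$ with $u\in U$. This space is
finite dimensional, and we put $s=\dim Z$.

Call $\gamma\in G_S$ {\em good} if it fixes $\mu_{p^n}$ and has distinct
eigenvalues on~$W$. Then $\gamma-1$ is invertible on~$W$; let
$w_i=(\gamma-1)^{-1}\xi_i(\gamma)$. On the closed subgroup generated by~$\gamma$ we
have $\xi_i=dw_i$, so $\phi-\sum\lambda_{ij}\,w_i\cup\xi_j$ is a cocycle there. Its
class is
$$e_\gamma(\lambda,\phi)=\phi(\gamma)-\sum\lambda_{ij}\,w_i\,\xi_j(\gamma)
\in U/(\gamma-1)U.$$
The target is one dimensional, and $e_\gamma$ is linear on~$Z$.

\medskip\noindent{\em Claim:} For every non-zero $(\lambda,\phi)\in Z$ there is a
good $\gamma$ with $e_\gamma(\lambda,\phi)\neq0$.

\medskip
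The existence of good elements, and the claim for $\lambda=0$, follow from~(a)
by the argument of Taylor and Wiles; see the proof of \cite[Thm.~2.49]{DDT}.
Suppose $\lambda\neq0$, and let $H$ be the kernel of the action of $G_S$ on~$W$.
The group $G_S/H$ has order prime to~$p$ or contains~$-1$, so $H^1(G_S/H,W)=0$.
Thus the restrictions of the $\xi_i$ to~$H$ are linearly independent. Since $W$
is absolutely irreducible, the vectors $(\xi_i(\sigma))_i$ for $\sigma\in H$ span
$\bigoplus_iW$ over~$k$. For $\sigma,\tau\in H$ and
$h=\sigma\tau\sigma^{-1}\tau^{-1}$, the equation $d\phi=z_\lambda$ gives
$$\phi(h)=\sum\lambda_{ij}\big(\xi_i(\tau)\xi_j(\sigma)-\xi_i(\sigma)\xi_j(\tau)\big).$$
By bilinearity these values span~$U$. All the $\xi_i$ vanish at~$h$. So if
$\gamma$ is good, then $h\gamma$ is good and
$e_{h\gamma}(\lambda,\phi)=e_\gamma(\lambda,\phi)+\phi(h)$. The claim follows.

The field $K$ is ramified at a prime outside~$S$. By the claim and the
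Chebotarev theorem, we can therefore choose a set $Q$ of $s$ primes, split
in~$K$ and with good Frobenius elements, such that
$\bigoplus_{q\in Q}e_{{\rm Frob}_q}$ is injective on~$Z$. Taking $\lambda=0$, we
see that no non-zero class in $H^1(G_{S\cup Q},U)$ is locally trivial at all
$q\in Q$. The usual Euler characteristic computation \cite[Prop.~3.2.5]{Ki} then
gives the stated number of generators.

It remains to show that the entries of $A_\LL$ above the diagonal are linearly
independent in the relative cotangent space. Write $H^*_{c,S}$ and $H^*_{c,Q}$ for
the cohomology of $G_{S\cup Q}$ with compact support at $S$ only and at $Q$
only. As $W$ has no local cohomology at~$Q$, we have
$H^1_{c,Q}(W)=H^1(G_{S\cup Q},W)=H^1(G_S,W)$. The cup product
\begin{equation}\label{eq:cup}
{\textstyle\bigwedge^2}H^1(G_S,W)\ra H^2_{c,Q}(U)
\end{equation}
is injective. Indeed, if $\lambda$ is in its kernel, then $z_\lambda=d\phi$ for a
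cochain $\phi$ on $G_{S\cup Q}$ whose restriction to each $G_{\Q_q}$ differs from
$\sum\lambda_{ij}w_i\cup\xi_j$ by a coboundary. Such a $\phi$ vanishes on the
inertia groups at~$Q$. Its restriction to $\ker(G_{S\cup Q}\ra G_S)$ is an
equivariant homomorphism, hence zero, so $\phi$ factors through~$G_S$. All the
$e_{{\rm Frob}_q}$ kill $(\lambda,\phi)$, so $\lambda=0$.

A class $\kappa\in H^1_{c,S}(\ad)$ defines a framed lift over $k[\epsilon]$ that is
constant at every $v\in S$, that is, a relative tangent vector. For this lift,
$\partial$ is $\epsilon$ times the Bockstein map. The Bockstein map sends
$\xi'\in\Sel_\LL(k)$ to the image of $\kappa\cup\xi'\in H^2_{c,S}(W)$. Hence the
derivative of the form $A_\LL$ along~$\kappa$ is, up to a fixed sign,
$(\xi,\xi')\mapsto\langle\kappa,\xi\cup\xi'\rangle$, where the brackets denote the
Poitou-Tate pairing $H^1_{c,S}(\ad)\times H^2_{c,Q}(U)\ra k$. This pairing is
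perfect, so the required independence follows from the injectivity
of~(\ref{eq:cup}).
\end{proof}

For the rest of the section we assume (a), (b) and (c). By \cite{FH}, we can fix
an imaginary quadratic field $K$, in which $2$ and the primes of $S$ split, such
that the twist $E^K$ has analytic rank $0$ if $w=-1$ and $1$ if $w=+1$. Let $Q_n$
be the sets given by Proposition~\ref{prop:generic}, and let
$\Sigma_n=S\cup Q_n$.

With field coefficients, the image of the global $H^1$ in the local $H^1$ at~$p$
is its own orthogonal complement, so it is one of the two lines. Hence the two
Selmer groups have dimensions that differ by one. From now on, $\LL$ denotes the
line for which $r=\dim\Sel_\LL(k)$ is odd, and $\LL'$ denotes the other line. By
the $p$-parity theorem~\cite{DD} and the Cassels pairing, the Kummer condition
for $E$ at $p$ is $\LL$ if $w=-1$ and $\LL'$ if $w=+1$. So every class mentioned
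in the two theorems lifts to $\Sel_\LL(F/\OO)$, formed with the lift
$T_pE\otimes\OO$.

We now define the deformation rings that we use. For $v\in S$ with $v\neq p$,
the framed lifting ring at~$v$ has generic fibre of pure dimension three, and
the points that come from newforms are smooth (see \cite[\S1.3]{BLGGT}). Let
$R_v$ be the integral quotient corresponding to the unique component through
$T_pE$. Its generic fibre is geometrically integral, since it has a smooth
rational point. At $p$ there are two cases.
\begin{itemize}
\item In the {\em flat case}, $p\nmid N$ and $R_p$ classifies framed finite flat
lifts. We put $d=0$.
\item In the {\em unrestricted case}, (d) holds and $R_p$ classifies all framed
lifts. We put $d=2$.
\end{itemize}
In both cases $R_p$ is a power series ring over $\OO$ in $4+d$ variables, by
Fontaine-Laffaille theory or because $H^2(\Q_p,\ad)=0$. The ring
$$R_\infty=\big(\widehat{\textstyle\bigotimes}_{v\in S}R_v\big)
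[[x_1,\dots,x_{s+|S|-2}]]$$
is a domain \cite[Lem.~3.3]{BLGHT} of dimension $4|S|+s+d$. Let $\m$ be its
maximal ideal.

Let $R^{\Sigma_n}$ be the universal ring for lifts to $G_{\Sigma_n}$, let $R_n$ be
its quotient defined by the local conditions~$R_v$, and let $L$ be the universal
lift. Define $R_0$ in the same way with $Q_0=\emptyset$. The framed version of
$R_n$ is $R_n[[z]]$, where $z$ stands for $4|S|-1$ variables. By
Proposition~\ref{prop:generic} there are surjections $R_\infty\ra R_n[[z]]$ of
$\widehat\bigotimes R_v$-algebras, which we call {\em presentations}. By a
{\em newform} of one of these rings we mean a $\overline\Q_p$-point that comes
from a newform $g$ of weight two and trivial character. We write $V_g$ for the
corresponding representation and $A_g$ for the abelian variety. We need the
following known facts.

\medskip\noindent
(R1) Let $\Delta_n$ be the maximal $p$-quotient of
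$\prod_{q\in Q_n}(\Z/q\Z)^\times$. At each $q\in Q_n$, every lift is a sum of two
tamely ramified characters. Choosing one of them makes $R_n$ an
$\OO[\Delta_n]$-algebra, whose quotient by the augmentation ideal is~$R_0$
\cite[\S2.8]{DDT}.

\medskip\noindent
(R2) In the flat case, $R_n$ is finite over~$\OO$ and all its
$\overline\Q_p$-points are newforms (\cite{Wi}, \cite{TW}, \cite{Di}). In the
unrestricted case, $R^{\Sigma_n}$ is an $\OO$-flat complete intersection of
dimension three, and is the corresponding $p$-adic Hecke algebra (\cite{Bo},
\cite[\S7.3]{Em}). This holds for $n=0$ as well.

\medskip\noindent
(R3) For every character $\theta$ of~$\Delta_n$, the ring
$R_n\otimes_{\OO[\Delta_n]}\OO[\theta]$ has dimension at least $1+d$. This is the
standard bound from a presentation over the local rings \cite[\S4]{KW}.

\medskip\noindent
(R4) At a prime $v\in S$ with $v\neq p$, a newform $g$ of $R_n$ has the same
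inertial type and monodromy as~$f$ \cite[Lem.~1.3.4]{BLGGT}. So either both are
principal series with the same characters on~$\Z_v^\times$, or both are discrete
series. In the second case they agree at~$v$, since there are only finitely many
possibilities and $R_v$ is a domain. In either case $g$ and $f$ have the same
conductor, Euler factor and local root number at~$v$. At $q\in Q_n$, by (R1), the
conductor of $g$ divides $q^2$ and its local root number is~$1$.

\medskip
Let $\Lambda=\OO[[y_1,\dots,y_s,u_1,\dots,u_d]]$. Map $\Lambda$ to $R_n$ by sending
the $1+y_i$ to generators of the $s$ cyclic factors of~$\Delta_n$, and the $u_i$
to lifts of fixed elements of~$R_0$ for which $R_0/(p,u_1,\dots,u_d)$ has finite
length~$l$. Such elements exist by~(R2). Then $R_n$ is finite over~$\Lambda$, and
$\dim\Lambda[[z]]=\dim R_\infty$.

For a finite set $X$ of newforms, let $T(X)$ be the image of the deformation ring
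in $\prod_{g\in X}\overline\Q_p$. It is finite and free over~$\OO$, and is generated
by the traces of Frobenius elements. We say that a sequence of ideals in a local
ring tends to zero if every power of the maximal ideal contains all but finitely
many of them. A sequence $(X_n)$ of finite sets of newforms of the $R_n$ is
{\em dense} if the kernels of the maps $\Lambda\ra T(X_n)$ tend to zero.

\begin{lem}\label{lem:dense}
Fix presentations, and let $\fa_n$ be the kernel of $R_\infty\ra T(X_n)[[z]]$.\\
(i) The sequence $(X_n)$ is dense if and only if $\fa_n$ tends to zero.\\
(ii) Suppose that $(X_n)$ is dense, and that elements $\beta_n\in R_n$ have lifts
to $R_\infty$ that all lie outside a fixed power of~$\m$. Then the sets
$\{g\in X_n:\beta_n(g)\neq0\}$ form a dense sequence. This applies in particular
if the $\beta_n(f)$ are non-zero and of bounded valuation.
\end{lem}

\begin{proof}
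(i) Lift the maps $\Lambda[[z]]\ra R_n[[z]]$ to
$\iota_n:\Lambda[[z]]\ra R_\infty$. We are free to pass to subsequences. By
compactness, we may assume that $\iota_n$ converges to some~$\iota$, and that there
is an ideal $\fa$ such that, for each~$i$, we have $\fa_n+\m^i=\fa+\m^i$ for
large~$n$. Let $\n$ be the maximal ideal of $\Lambda[[z]]$. Since
$\m^l\subseteq\iota_n(\n)R_\infty+\fa_n$, we also have
$\m^l\subseteq\iota(\n)R_\infty+\fa$. So $R_\infty/\fa$ is finite over
$\Lambda[[z]]$. Moreover, for each $i$ and large~$n$, the $\Lambda[[z]]$-modules
$R_\infty/\fa$ and $T(X_n)[[z]]$ are isomorphic modulo~$\n^i$.

Fitting ideals commute with base change and are contained in annihilators. So if
$(X_n)$ is dense, the Fitting ideal of $R_\infty/\fa$ over $\Lambda[[z]]$ is zero.
Then $\dim R_\infty/\fa=\dim R_\infty$, and $\fa=0$ because $R_\infty$ is a domain.
Conversely, if $\fa=0$, then $\iota$ is injective, by comparing dimensions. Any
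limit of elements of the kernels of $\Lambda\ra T(X_n)$ is killed by~$\iota$, so
these kernels tend to zero.

(ii) Let $\fa_n'$ be the ideals attached to the smaller sets, and let
$\tilde\beta_n$ be the lifts. Then $\tilde\beta_n\fa_n'\subseteq\fa_n$. If $\fa_n'$
did not tend to zero, then passing to the limit along a subsequence would give
two non-zero elements of $R_\infty$ with product zero.
\end{proof}

Our aim is to find a dense sequence of forms of analytic rank one. For each prime
split in~$K$, fix a prime of $K$ above it, and use the one above $p$ to embed $K$
in~$\Q_p$. For every $M$ supported on~$\Sigma_n$, these choices determine a Heegner
point $x\in X_0(M)$, defined over the Hilbert class field of~$K$. Let
$y_M\in J_0(M)(K)$ be the trace of $(x)-(\infty)$. For a cusp form~$h$, let
$\log_h$ be the $p$-adic logarithm on $J_0(M)$ attached to the differential
$h\,dq/q$. For a newform $g$ of level~$N_g$, put
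$$B(g)=\log_g(y_{N_g})\prod_{v\in\Sigma_n}L_v(g,1)^{-1}.$$
The Euler factors here are finite and non-zero. If $B(g)\neq0$, then $L(g/K,s)$
has a simple zero at $s=1$, by~\cite{GZ}. The next lemma is a form of the
formula of Bertolini, Darmon and Prasanna~\cite{BDP}; the argument with $U_p$ is
taken from~\cite{BT}.

\begin{lem}\label{lem:heegner}
For every finite set $X$ of newforms of $R^{\Sigma_n}$, the tuple
$(B(g))_{g\in X}$ lies in~$T(X)$.
\end{lem}

\begin{proof}
Let $g^\flat$ be obtained from $g$ by deleting the Fourier coefficients whose
index is divisible by a prime of~$\Sigma_n$, and let $M$ be a common level for
these forms. Every degeneracy map sends $y_M$ to~$y_{N_g}$, so
$\log_{g(tz)}(y_M)=t^{-1}\log_g(y_{N_g})$. Hence $B(g)=\log_{g^\flat}(y_M)$. The
forms $g^\flat$ together make up a power series with coefficients in~$T(X)$.
Applying an $\OO$-linear map $T(X)\ra\OO$ to it gives a cusp form
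$h=\sum b_mq^m$ with $b_m\in\OO$ and $U_ph=0$. It suffices to show that
$\log_h(y_M)\in F$ is integral for all such~$h$.

Consider the part of the ordinary locus of $X_0(M)$ on which the $p$-part of the
level structure is multiplicative. It contains $\infty$ and the conjugates of~$x$
over~$K$, and it has smooth reduction. The series $\Phi=\sum b_mq^m/m$ is a limit
of iterated derivatives $(q\,d/dq)^ih$, so it is a $p$-adic modular function of
weight zero. By the $q$-expansion principle it takes integral values on this
locus. The function $\Psi(t)=\log_h((t)-(\infty))$ is analytic on residue discs and
has the same differential, so $\Psi-\Phi$ is constant on residue discs. The
correspondence $U_p$ kills both $\Psi$ and~$\Phi$. It sends a point to $p$ points of
a single residue disc, and it permutes the discs. So $p(\Psi-\Phi)=0$, and
$\log_h(y_M)$ is a sum of values of~$\Phi$.
\end{proof}

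In the unrestricted case we need some facts about completed homology. Let
$\mathcal H$ be the module obtained from $\varprojlim T_pJ(M)\otimes\OO$, where $M$
is supported on~$\Sigma_n$, by localizing at~$W$ and taking coinvariants under the
centre of $\GL_2({\bf A}_f)$. For $\ell\in\Sigma_n$ with $\ell\neq p$, let
${\bf e}_\ell$ be the average over the pro-$\ell$ group
$\left(\begin{smallmatrix}1+\ell\Z_\ell&\Z_\ell\\0&1\end{smallmatrix}\right)$ minus
the average over
$\left(\begin{smallmatrix}1+\ell\Z_\ell&\ell^{-1}\Z_\ell\\0&1\end{smallmatrix}\right)$.
This idempotent sends $j$ to $\ell^{-1}P_\ell\,j$. On any smooth representation its
image is a sum of $\ell-1$ copies of the Whittaker coinvariants. Let
${\bf e}=\prod{\bf e}_\ell$, and write
${\bf e}\mathcal H=L\otimes_{R^{\Sigma_n}}\MM$.

Under (d), Emerton \cite[Thm.~6.2.13]{Em} factors completed cohomology as the
tensor product of three terms: the universal Galois representation, an
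orthonormalizable family of representations of $\GL_2(\Q_p)$ given by the $p$-adic
Langlands correspondence, and the Emerton-Helm family at the other primes. The
Whittaker coinvariants of the dual of the last family are free of rank
one~\cite{EH}. This gives the first two of the following facts. The third is the
usual projectivity of completed homology at a non-Eisenstein ideal
\cite[\S5.3]{Em}.

\medskip\noindent
(H1) $\MM$ is a non-zero product of copies of $R^{\Sigma_n}$.

\medskip\noindent
(H2) For a newform $g$ with values in a finite extension $F_g$ of~$F$, the space
of continuous $R^{\Sigma_n}$-linear maps $\MM\ra F_g$ is a finite sum of copies of
the Banach representation attached to $V_g|_{G_{\Q_p}}$. Its smooth vectors are the
maps that factor through a finite level, and they are not all zero. If
$V_g|_{G_{\Q_p}}$ is absolutely irreducible, then the Banach representation is
topologically irreducible~\cite{Co}, so the smooth vectors are dense.

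\medskip\noindent
(H3) $\MM$ is finitely generated and projective over $\OO[[\PGL_2(\Z_p)]]$.

\medskip
The next lemma is a capture argument in the style of~\cite{CDP}, in which we keep
track of the sign.

\begin{lem}\label{lem:capture}
In the unrestricted case, let $\eta=\pm1$. An element of $R^{\Sigma_n}$ that
vanishes at all newforms with local root number $\eta$ at $p$ is zero.
\end{lem}

\begin{proof}
Let $t$ be such an element, and put $G=\PGL_2(\Z_p)$. Choose $i$ with
$(-1)^i=\eta$. For $m\geq2$, let $\chi_m$ be a character of $\Z_p^\times$ of
conductor~$p^m$ that reduces to~$\omega^i$. Let $V_m$ be the representation of $G$
induced from the character
$\left(\begin{smallmatrix}a&*\\ *&b\end{smallmatrix}\right)\mapsto\chi_m(a/b)$ of
the group of matrices that are upper triangular modulo~$p^m$. An irreducible smooth
representation of $\PGL_2(\Q_p)$ that contains $V_m$ is a principal series whose
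characters restrict to $\chi_m^{\pm1}$~\cite{He}, and so has root number
$\chi_m(-1)=\eta$. The space $\Hom_G(\MM,V_m)$ lies in the cohomology of a modular
curve of finite level, and is a sum of eigenspaces for newforms of this kind.
Hence $t$ kills it.

By (H3), $\MM$ is a direct summand of a free $\OO[[G]]$-module, and we conclude
that every coordinate of every element of $t\MM$ annihilates all the~$V_m$. Suppose
that one of these coordinates is non-zero. Dividing it by a power of $p$ and
reducing, we get a non-zero element of $k[[G]]$ that annihilates the union of the
reductions of the~$V_m$. This union is a smooth mod~$p$ principal series, defined
over~$\F_p$, on which no open subgroup of $G$ acts trivially.

However, every non-zero two-sided ideal of $\F_p[[G]]$ is open. Indeed, this ring
is prime~\cite{AB}, so such an ideal contains a regular element. It therefore meets
$\F_p[[G_1]]$ non-trivially, where $G_1$ is the first congruence subgroup of
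$\SL_2(\Z_p)$; and the only non-zero prime ideal of $\F_p[[G_1]]$ is the maximal
ideal \cite[Thm.~C]{AWZ}. This contradiction shows that $t\MM=0$, and so $t=0$
by~(H1).
\end{proof}

In particular, $R^{\Sigma_n}=\varprojlim_XT(X)$ in the unrestricted case. So in both
cases Lemma~\ref{lem:heegner} gives an element $B\in R_n$ whose value at each
newform $g$ is~$B(g)$.

\begin{lem}\label{lem:rankone}
In the flat case with $w=-1$, and in the unrestricted case, there is a dense
sequence $(X_n)$ that consists of newforms of analytic rank one. In the
unrestricted case we may also require that $V_g|_{G_{\Q_p}}$ be absolutely
irreducible for all $g\in X_n$.
\end{lem}

\begin{proof}
We first show that in the flat case, for either value of~$w$, the newforms with
$B(g)\neq0$ form a dense sequence. By (R2) and (R3), every character of $\Delta_n$
comes from a newform of~$R_n$. The cyclic factors of $\Delta_n$ have order at
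least~$p^n$, so the sets of all newforms of the $R_n$ form a dense sequence.

Suppose that $E$ has analytic rank at most one. Then $\log_f(y_N)\neq0$
by~\cite{GZ}. For $q\in Q_n$, the factor $L_q(f,1)^{-1}=(q+1-a_q)/q$ is a $p$-adic
unit. So the valuation of $B(f)$ is finite and independent of~$n$, and
Lemma~\ref{lem:dense}(ii) applies.

Now suppose that the second alternative in (c) holds. The matrix $A_{\LL'}$ has
even size. By Proposition~\ref{prop:generic}(ii), for suitable presentations its
determinant lifts to that of a generic alternating matrix, which is a fixed
non-zero element of~$R_\infty$. Next apply Proposition~\ref{prop:generic}(i) to the
curve $E^K$ and the twist of $L$ by the character $\chi_K$ of~$K$, with the same
line $\LL$ at~$p$. The $\LL$-Selmer group of $E^K[p^\infty]$ is finite, by the
theorem of Gross-Zagier and Kolyvagin. Indeed, if $w=-1$ it is the usual Selmer
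group. If $w=+1$, then the $\LL'$-Selmer group of $V_pE^K$ is spanned by a point of
infinite order, which is non-zero at~$p$, so the $\LL$-Selmer group of $V_pE^K$ is
zero. Thus the determinant of the matrix for the twist has finite valuation at~$f$,
independent of~$n$.

Using Lemma~\ref{lem:dense}(ii) twice, we get a dense sequence of forms $g$ for
which the $\LL'$-Selmer group of $V_g$ and the $\LL$-Selmer group of
$V_g\otimes\chi_K$ both vanish. The global cohomology groups of these two
representations then map isomorphically onto $\LL$ and $\LL'$ respectively. Since
$H^1_f(\Q_p,V_g)$ is one of these lines, $H^1_f(K,V_g)$ is one dimensional and
injects into $H^1_f(\Q_p,V_g)$. We now apply \cite[Cor.~C]{Sw}. It says that if $g$
is a non-CM newform, ordinary at $p\geq5$, of level prime to~$p$ and residually
absolutely irreducible, if $p$ and the primes dividing the level split in~$K$, and
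if $\dim H^1_f(K,V_g)=1$, then $L'(g/K,1)\neq0$. Our forms satisfy these conditions
by~(c). Hence the Heegner point spans $H^1_f(K,V_g)$. It is therefore non-zero
at~$p$, and $B(g)\neq0$.

This proves our first assertion. By (R4), all newforms in the flat case have root
number~$w$. If $w=-1$, those with $B(g)\neq0$ therefore have analytic rank one.

We turn to the unrestricted case. We use irreducible components $\YY_\theta$ of
$\Spec R^{\Sigma_n}$ that lie in $\Spec R_n$ and on which $\Delta_n$ acts by a given
character~$\theta$. If $E$ has analytic rank at most one, choose such a component
for every~$\theta$; this is possible by (R2) and~(R3). Otherwise, use only the
characters $\theta$ of the flat newforms $g$ with $B(g)\neq0$ found above, and let
$\YY_\theta$ be a component through such a~$g$. It lies in $\Spec R_n$, because $g$
lies on only one component of each local lifting ring. Moreover $B$ does not
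vanish identically on it.

In either case $\YY_\theta$ has dimension three and is finite over
$\OO[\theta][[u_1,u_2]]$, so the latter ring injects into its coordinate ring. It
follows that the kernels of the maps from $\Lambda$ to the products of these
coordinate rings tend to zero. By (R4), the root number of a newform of $R_n$ is a
fixed sign times its local root number at~$p$. So by Lemma~\ref{lem:capture}, the
newforms of root number $-1$ are Zariski dense in each~$\YY_\theta$. By compactness,
sufficiently large finite sets of them form a dense sequence. We may require that
$B(g)\neq0$: in analytic rank at most one this follows from
Lemma~\ref{lem:dense}(ii) as before, and otherwise from the choice
of~$\YY_\theta$. These forms have analytic rank one.

Finally, the universal lift over $R_p$ is generically absolutely irreducible. So
for some element of the commutator subgroup of $G_{\Q_p}$, the trace minus $2$ is a
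non-zero element of~$R_p$. This element vanishes at all reducible points, and we
remove these by Lemma~\ref{lem:dense}(ii).
\end{proof}

The next lemma shows that the congruences among these forms are realized inside a
modular Jacobian. Let $\Omega_n=Q_n$ in the flat case and
$\Omega_n=\Sigma_n\setminus\{p\}$ in the unrestricted case, and put
$j^\flat=\big(\prod_{\ell\in\Omega_n}P_\ell\big)j$. Write
$T^\vee=\Hom_\OO(T,F/\OO)$.

\begin{lem}\label{lem:embed}
Let $X_n$ be as in Lemma~\ref{lem:rankone}, and let $T=T(X_n\cup\{f\})$. Regard
$E[p^\infty]\otimes\OO$ as a submodule of $L\otimes T^\vee$ by means of the dual of
$f:T\ra\OO$. Then, for some~$M$, the map $j^\flat$ extends to a Galois equivariant
$\OO$-linear map $L\otimes T^\vee\ra J(M)[p^\infty]\otimes\OO$.
\end{lem}

\begin{proof}
In the flat case, let $M=N\prod_{q\in Q_n}q^2$, and let $\T$ be the Hecke algebra
of~$J_0(M)$. For each~$g$, deleting the Fourier coefficients of index divisible by a
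prime of~$Q_n$ gives an eigenform for~$\T$. By (R4), the eigenvalue of $U_\ell$ for
$\ell\mid M$ does not depend on~$g$. Since $p$ is odd and prime to~$M$, the ring $\T$
is generated by the operators of index prime to~$p$ \cite[Lem.~4.1]{DDT}. So these
eigenforms define a surjection $\T\otimes\OO\ra T$.

By multiplicity one \cite[Thm.~2.1 and its corollaries]{Wi}, the Tate module of
$J_0(M)$ is free of rank two over the completion of $\T$ at the corresponding
maximal ideal. Its base change to $T$ has the same traces as $L\otimes T$, so the
two are isomorphic. By the Weil pairing, twisted by the Fricke involution,
$L\otimes T^\vee$ is then the part of $J_0(M)[p^\infty]\otimes\OO$ killed by the
kernel of $\T\otimes\OO\ra T$. Under this identification, $E[p^\infty]\otimes\OO$ is
the full eigenspace for the eigenform obtained from~$f$. The map $j^\flat$ takes
values in that eigenspace. By Schur's lemma it is a scalar multiple of the
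inclusion, and so it extends.

In the unrestricted case, the dual of $j^\flat$ is a map
${\bf e}\mathcal H\ra T_pE\otimes\OO$, which corresponds to an $R^{\Sigma_n}$-linear
map $\varphi_f:\MM\ra\OO$. By (H1), it lifts to a continuous map
$\varphi=(\varphi_g):\MM\ra T$. The ring $T$ is open in $T\otimes F=\prod F_g$. So by
(H2), we may replace each $\varphi_g$ with $g\neq f$ by a nearby map that factors
through a finite level, and $\varphi$ still takes values in~$T$. The new $\varphi$
gives a Galois equivariant map $T_pJ(M)\otimes\OO\ra L\otimes T$ for some~$M$. Its
Cartier dual is the required extension.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:even}]
We use the flat case for the first theorem and the unrestricted case for the
second. Let $c$ be one of the classes in question. We have seen that $c$ lifts to
$\Sel_\LL(F/\OO)$, so it comes from some $\tilde c\in\Sel_\LL(\OO/p^m)$, where $R_n$
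acts on $\OO$ through~$f$. Let $(X_n)$ be as in Lemma~\ref{lem:rankone}, and write
$A=A_\LL$. By Proposition~\ref{prop:generic}(ii), we may choose the presentations so
that, for every~$n$, the matrix $A$ is the image of one fixed alternating matrix
${\bf X}$ whose entries above the diagonal are distinct variables~$x_i$.

Let $\pi$ be the row vector of signed Pfaffians of size $r-1$ of~${\bf X}$, with
$\pi=1$ if $r=1$. Since $r$ is odd and ${\bf X}$ is generic, the sequence
$$R_\infty^r\stackrel{\bf X}{\longrightarrow}R_\infty^r
\stackrel{\pi}{\longrightarrow}R_\infty$$
is exact, by a theorem of Buchsbaum and Eisenbud~\cite{BE}. By the Artin-Rees lemma,
there is an $i\geq m$ such that
\begin{equation}\label{eq:ar}
\pi a\in\m^i\quad\Longrightarrow\quad a\in{\bf X}R_\infty^r+\m^mR_\infty^r.
\end{equation}
By Lemma~\ref{lem:dense}(i), we can fix $n$ with $\fa_n\subseteq\m^i$. Put
$T=T(X_n)$. The reduction of $f:R_n\ra\OO$ modulo~$p^m$ then factors through a map
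$T\ra\OO/p^m$. Dually $\OO/p^m\subseteq T^\vee$, so we may regard $\tilde c$ as an
element of
$$\Sel_\LL(T^\vee)=\Hom_\OO(T^r/AT^r,\,F/\OO).$$
As a functional, it factors through $(\OO/p^m)^r/A(\OO/p^m)^r$.

We claim that $\tilde c$ kills the torsion of $T^r/AT^r$. Suppose that $a\in T^r$
has a non-zero integer multiple in~$AT^r$. Then $\pi a=0$, since $\pi A=0$ and $T$ is
torsion-free. So any lift $\tilde a\in R_\infty^r$ of $a$ satisfies
$\pi\tilde a\in\fa_n\subseteq\m^i$. By~(\ref{eq:ar}), the image of $a$ in
$(\OO/p^m)^r$ lies in $A(\OO/p^m)^r$, which proves the claim.

It follows that $\tilde c$ lifts to a functional with values in~$F$. In other words,
it is the image of an element $\xi$ of $\Sel_\LL(\Hom_\OO(T,F))$, which is a direct
sum of $\LL$-Selmer groups of representations $V_g$ with $g\in X_n$. Each such $g$
has analytic rank one. So $\Sha(A_g)$ is finite and $H^1_f(\Q,V_g)$ is one
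dimensional, by \cite{GZ} and~\cite{KL}. The local condition $H^1_f(\Q_p,V_g)$ is
one of the two lines. It is not~$\LL'$, because the kernel of the alternating matrix
$A_{\LL'}$ has even dimension. Hence $\xi\in\bigoplus H^1_f(\Q,V_g)$.

Now apply the map of Lemma~\ref{lem:embed}, noting that the two inclusions of
$\OO/p^m$ in $T(X_n\cup\{f\})^\vee$, through $T^\vee$ and through $F/\OO$, agree. By
Faltings' theorem, the induced map $\bigoplus V_g\ra V_pJ(M)\otimes F$ takes values
in $V_pJ'\otimes F$, where $J'\subseteq J(M)$ is an abelian subvariety isogenous to a
product of copies of the~$A_g$. Since $\Sha(J')$ is finite,
$H^1_f(\Q,V_pJ')=J'(\Q)\otimes\Q_p$. So $j^\flat_*\tilde c$ lies in the image of
$J(M)(\Q)\otimes F/\OO$ under the Kummer map, and therefore $j^\flat_*c=0$. By
Lemma~\ref{lem:natural}, $c$ capitulates.
\end{proof}

\begin{thebibliography}{BLGGT}
\small

\bibitem[Ag]{Ag} A.~Agashe, {\em Visibility and the Birch and Swinnerton-Dyer
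conjecture for analytic rank one}, Int. Math. Res. Not. (2009).

\bibitem[AS]{AS} A.~Agashe and W.~Stein, {\em Visibility of Shafarevich-Tate groups
of abelian varieties}, J. Number Theory 97 (2002).

\bibitem[AB]{AB} K.~Ardakov and K.~Brown, {\em Primeness, semiprimeness and
localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[AWZ]{AWZ} K.~Ardakov, F.~Wei and J.~Zhang, {\em Reflexive ideals in Iwasawa
algebras}, Adv. Math. 218 (2008).

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor,
{\em Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and R.~Taylor,
{\em A family of Calabi-Yau varieties and potential automorphy II}, Publ. RIMS 47
(2011).

\bibitem[BD]{BD} M.~Bertolini and H.~Darmon, {\em Iwasawa's main conjecture for
elliptic curves over anticyclotomic $\Z_p$-extensions}, Ann. of Math. 162 (2005).

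\bibitem[BDP]{BDP} M.~Bertolini, H.~Darmon and K.~Prasanna, {\em Generalized Heegner
cycles and $p$-adic Rankin $L$-series}, Duke Math. J. 162 (2013).

\bibitem[Bo]{Bo} G.~B\"ockle, {\em On the density of modular points in universal
deformation spaces}, Amer. J. Math. 123 (2001).

\bibitem[BE]{BE} D.~Buchsbaum and D.~Eisenbud, {\em Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension 3},
Amer. J. Math. 99 (1977).

\bibitem[BKNO]{BKNO} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, {\em A local
sign decomposition for symplectic self-dual Galois representations of rank two},
arXiv:2508.17776.

\bibitem[BT]{BT} A.~Burungale and Y.~Tian, {\em Notes on the $p$-converse to the
Gross-Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI},
arXiv:2612.09147.

\bibitem[CW]{CW} M.~\c{C}iperiani and A.~Wiles, {\em Solvable points on genus one
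curves}, Duke Math. J. 142 (2008).

\bibitem[Co]{Co} P.~Colmez, {\em Repr\'esentations de $\GL_2(\Q_p)$ et
$(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[CDP]{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v{s}k\=unas, {\em The $p$-adic
local Langlands correspondence for $\GL_2(\Q_p)$}, Camb. J. Math. 2 (2014).

\bibitem[CM]{CM} J.~Cremona and B.~Mazur, {\em Visualizing elements in the
Shafarevich-Tate group}, Experiment. Math. 9 (2000).

\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, {\em Fermat's last theorem},
Current Developments in Mathematics 1995, International Press.

\bibitem[Di]{Di} F.~Diamond, {\em On deformation rings and Hecke rings}, Ann. of
Math. 144 (1996).

\bibitem[DD]{DD} T.~Dokchitser and V.~Dokchitser, {\em On the Birch-Swinnerton-Dyer
quotients modulo squares}, Ann. of Math. 172 (2010).

\bibitem[Em]{Em} M.~Emerton, {\em Local-global compatibility in the $p$-adic
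Langlands programme for $\GL_{2/\Q}$}, preprint (2011).

\bibitem[EH]{EH} M.~Emerton and D.~Helm, {\em The local Langlands correspondence for
$\GL_n$ in families}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[FH]{FH} S.~Friedberg and J.~Hoffstein, {\em Nonvanishing theorems for
automorphic $L$-functions on $\GL(2)$}, Ann. of Math. 142 (1995).

\bibitem[GZ]{GZ} B.~Gross and D.~Zagier, {\em Heegner points and derivatives of
$L$-series}, Invent. Math. 84 (1986).

\bibitem[He]{He} G.~Henniart, {\em Sur l'unicit\'e des types pour $\GL_2$}, appendix
to a paper of C.~Breuil and A.~M\'ezard, Duke Math. J. 115 (2002).

\bibitem[JS]{JS} D.~Jetchev and W.~Stein, {\em Visibility of the Shafarevich-Tate
group at higher level}, Doc. Math. 12 (2007).

\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger, {\em Serre's modularity
conjecture (II)}, Invent. Math. 178 (2009).

\bibitem[Ki]{Ki} M.~Kisin, {\em Moduli of finite flat group schemes, and
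modularity}, Ann. of Math. 170 (2009).

\bibitem[KL]{KL} V.~Kolyvagin and D.~Logachev, {\em Finiteness of the
Shafarevich-Tate group and the group of rational points for some modular abelian
varieties}, Leningrad Math. J. 1 (1990).

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, {\em Organizing the arithmetic of elliptic
curves}, Adv. Math. 198 (2005).

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, {\em Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[OA]{OA} OpenAI, {\em The Selmer converse for elliptic curves at every
prime}, preprint (2026).

\bibitem[Se1]{Se1} J.-P.~Serre, {\em Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Se2]{Se2} J.-P.~Serre, {\em Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[Sw]{Sw} N.~Sweeting, {\em Kolyvagin's conjecture, bipartite Euler systems,
and higher congruences of modular forms}, arXiv:2012.11771.

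\bibitem[TW]{TW} R.~Taylor and A.~Wiles, {\em Ring-theoretic properties of certain
Hecke algebras}, Ann. of Math. 141 (1995).

\bibitem[Wi]{Wi} A.~Wiles, {\em Modular elliptic curves and Fermat's last theorem},
Ann. of Math. 141 (1995).

\bibitem[Zh]{Zh} W.~Zhang, {\em Selmer groups and the indivisibility of Heegner
points}, Camb. J. Math. 2 (2014).

\end{thebibliography}

\end{document}
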